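# A short proof of the representation theorem for the continuum-of-urns scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roy (2015) showed that the continuum-of-urns scheme is a conditionally i.i.d. sequence of Bernoulli processes, and found the law and the posterior of its directing measure. We give a short proof of the full theorem, allowing a σ-finite base measure, fixed atoms, dust, and partition laws that vary from point to point. For each point we record the set of times at which it is drawn. Away from the fixed atoms, these records form a single Poisson process, and the theorem follows by conditioning that process in two ways. We use only de Finetti's theorem for coin tosses, the strong law of large numbers, and the basic properties of Poisson processes.

## 1. The theorem

Let $\Omega$ be a standard Borel space, for example a locally compact second countable Hausdorff space as in [R]. Write $\mathbb N=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$, and put $0^0=1$.

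A *hazard measure* is a σ-finite measure $h$ on $\Omega$ with $h\{s\}\le 1$ for all $s$. The *Bernoulli process* $\mathrm{BeP}(h)$ consists of a Poisson process whose intensity is the nonatomic part of $h$, together with each atom $s$ of $h$, included independently with probability $h\{s\}$.

Fix a hazard measure
$$H_0=\mu+\sum_{s\in D}q_s\delta_s ,$$
where $\mu$ is nonatomic and $D$ is the countable set of atoms. Fix also a measurable family $(\pi_s)_{s\in\Omega}$ of laws of exchangeable random partitions of $\mathbb N$.

**The scheme** [R, Definition 6.1]. Let $Y_1,Y_2,\dots$ be i.i.d. $\mathrm{BeP}(H_0)$. Given these, take independent partitions $\Pi^s\sim\pi_s$, one for each $s$ that lies in $D$ or is a point of some $Y_m$. Define the point process $X_n$ on this countable set by
$$X_n\{s\}=Y_m\{s\},\quad\text{where $m$ is the least element of the block of $\Pi^s$ containing $n$.}\tag{1}$$

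**Notation.** For $B\subseteq\mathbb N$ let $d(B)=\limsup_n |B\cap[n]|/n$. For a partition $\Pi$, let $C_m$ be the block containing $m$. The *structural distribution* $\varsigma_s$ is the law of $d(C_1)$ under $\pi_s$. Put
$$\Delta(s)=\varsigma_s\{0\},\qquad \nu(ds,dp)=\mu(ds)\,p^{-1}\varsigma_s(dp)\quad\text{on }\Omega\times(0,1].$$
For $s\in D$, let $\kappa_s$ be the law of
$$Q=\sum_{B\in\Pi}d(B)\,\xi_B+\Big(1-\sum_{B\in\Pi}d(B)\Big)q_s ,\tag{2}$$
where $\Pi\sim\pi_s$ and, given $\Pi$, the $\xi_B$ are i.i.d. Bernoulli$(q_s)$.

Define the *history* and the *frequency* of a point $s$ by
$$B_s=\{n: X_n\{s\}=1\},\qquad p_s=d(B_s),$$
and set
$$H=\Delta\mu+\sum_s p_s\delta_s .$$

**Theorem** (Roy [R, Theorems 1.1, 1.2 and 6.7]).

**(a)** The pairs $(s,p_s)$ with $s\notin D$ and $p_s>0$ form a Poisson process $\eta$ with intensity $\nu$. The variables $p_s$, $s\in D$, have laws $\kappa_s$ and are independent of each other and of $\eta$. The measure $H$ is a completely random hazard measure with mean $H_0$.

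**(b)** Given $H$, the processes $X_1,X_2,\dots$ are i.i.d. $\mathrm{BeP}(H)$. In particular, they are exchangeable.

**(c)** For every Borel set $A$, we have $n^{-1}\sum_{j\le n}X_j(A)\to H(A)$ a.s. Either this property or (b) determines $H$ up to a.s. equality.

**(d)** Fix $n$ and let $k_s=\sum_{j\le n}X_j\{s\}$. Given $X_1,\dots,X_n$, the following are all independent:

- the set of points of $\eta$ with $k_s=0$, which is a Poisson process with intensity $(1-p)^n\nu(ds,dp)$;
- each $p_s$ with $s\notin D$ and $k_s=k\ge1$, whose law is $\rho_{s,k}(dp)\propto p^{k-1}(1-p)^{n-k}\varsigma_s(dp)$ on $[0,1]$;
- each $p_s$ with $s\in D$, whose law is proportional to $p^{k_s}(1-p)^{n-k_s}\kappa_s(dp)$.

Roy states the posterior through the Laplace functional of the restriction $\tilde H$ of $H$ to $\Omega\setminus D$. By the exponential formula for Poisson processes, (d) gives his expression: for measurable $g\ge0$,
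$$
\log E\big[e^{-\tilde Hg}\mid X_1,\dots,X_n\big]
=-\int g\Delta\,d\mu-\int\big(1-e^{-pg(s)}\big)(1-p)^n\,d\nu
+\sum_{s\notin D,\ k_s\ge1}\log\int e^{-pg(s)}\rho_{s,k_s}(dp).
$$
In [R, Theorem 6.7], the law at a fixed atom is misprinted with the nonatomic part of $H_0$ in place of $H_0$. We follow [R, Theorem 1.2].

## 2. Earlier work and what is new

The beta process is due to Hjort [H], and Kim [K] found the posterior for more general priors with independent increments. Thibaux and Jordan [TJ] showed that the beta process directs the Indian buffet process of Griffiths and Ghahramani [GG]. Teh and Görür [TG] treated the three-parameter case.

For general partitions, the only proof I know is Roy's. The later papers [HR1, HR2] refer to [R] for the general result. That proof has four stages:

1. It introduces a three-index array of point processes and computes its Laplace functional (Propositions 6.4–6.6).
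2. It rewrites the result by a size-biasing and binomial calculation.
3. It matches this with the Laplace functional of Bernoulli processes directed by a completely random measure (Theorems 5.1 and 5.2).
4. It verifies the posterior by a further Laplace functional identity (Corollary 5.3, Theorem 5.4 and Lemma 5.5).

It also uses the structure theorem for completely random measures and the Kingman–Pitman representation of exchangeable partitions.

James [J] and Broderick, Wilson and Jordan [BWJ] give other derivations of the posterior. They start from a given completely random prior with no deterministic part. Their arguments therefore replace stage 4 in the cases they cover, but they do not identify the directing measure of the urn scheme.

**What is new here is the proof.** We show that the complete histories form one Poisson process, with the explicit intensity (4) below. Conditioning it on the frequencies gives the representation, and conditioning it on the data gives the posterior. The measure $H$ is an explicit function of $(X_n)$ from the start. The proof needs no auxiliary array, no Laplace functional, and neither of the two structure theorems just mentioned.

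Several ingredients have precedents. Features are treated as subsets of $\mathbb N$ in [BPJ]. Our lemma is a set-valued form of the classical size-biasing identity for the structural distribution [P, §2.3], and its restriction to $[n]$ appears in [R, Remark 1.7]. Disjointness of independent Poisson processes is used in a similar way for a different scheme in [HR2]. Our posterior step is the thinning argument of [BWJ], extended to allow dust. All of these steps are proved below.

## 3. Standard facts

Let $\beta_p$ be the law of a random subset of $\mathbb N$ that contains each integer independently with probability $p$. By the strong law, $\beta_p$-almost every set has limiting frequency $p$. We also use the following facts. For the Poisson statements, see [LP, Chapters 3, 5 and 6].

**(F) De Finetti's theorem.** An infinite exchangeable $\{0,1\}$-valued sequence a.s. has a limiting frequency $p$. Given $p$, it is i.i.d. Bernoulli$(p)$.

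**(P1) Basic operations.** Restrictions, measurable images and countable independent sums of Poisson processes are Poisson, with the restricted, image or summed intensity. Restrictions to disjoint sets are independent. A Poisson process with nonatomic σ-finite intensity has no multiple points.

**(P2) Marking.** Let $\lambda$ be σ-finite and nonatomic, and let $K$ be a probability kernel. A process of pairs $(x,y)$ is Poisson with intensity $\lambda(dx)K(x,dy)$ if and only if the points $x$ form a Poisson process with intensity $\lambda$ and, given these, the marks $y$ are independent with laws $K(x,\cdot)$.

In (P2), "if" is the marking theorem, and "only if" follows because the intensity determines the law. All our spaces are standard Borel, so the points of our processes can be enumerated measurably.

## 4. Proof

### The expected block measure

**Lemma.** Let $\Pi$ be an exchangeable partition of $\mathbb N$ with structural distribution $\varsigma$. As measures on the nonempty subsets of $\mathbb N$,
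$$E\sum_{B\in\Pi}\delta_B=\varsigma\{0\}\sum_{m\ge1}\delta_{\{m\}}+\int_{(0,1]}p^{-1}\beta_p\;\varsigma(dp).\tag{3}$$

*Proof.* The indicators $1\{j\in C_1\}$, $j\ge2$, are exchangeable. By (F), $C_1$ is distributed as $\{1\}\cup R$, where $p\sim\varsigma$ and $R\sim\beta_p$ given $p$. Swapping $1$ and $m$ shows that $C_m$ is distributed as $\{m\}\cup R$.

Restrict both sides of (3) to $\{B:m\in B\}$. The left side becomes the law of $C_m$. On the right, $p^{-1}\beta_p$ becomes the law of $\{m\}\cup R$ given $p$. The first term becomes $\varsigma\{0\}\delta_{\{m\}}$, which supplies the case $p=0$. So the two restrictions agree for every $m$, and these countably many sets cover the space. ∎

By (3), a.s. every block has a limiting frequency, so $\sum_B d(B)\le1$. Integrating $d$ against (3) gives $\varsigma\{0\}=E[1-\sum_B d(B)]$. Thus $\Delta$ is the expected frequency of dust, as in [R, Theorem 1.2].

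### Step 1. Independent pieces

By construction, the restriction of $(X_n)$ to $\Omega\setminus D$ and the sequences $(X_n\{s\})_{n\ge1}$, $s\in D$, are all independent. Each piece determines the corresponding piece of $H$. We may therefore find the laws and conditional laws in (a), (b) and (d) one piece at a time.

### Step 2. Off the fixed atoms

Restrict everything to $\Omega\setminus D$. Each sum $Y_1+\dots+Y_n$ is Poisson with nonatomic intensity $n\mu$, so a.s. no point belongs to two of the $Y_m$. Hence each pair $(s,m)$ with $Y_m\{s\}=1$ has its own partition. By (P1) and (P2), the triples $(s,m,\Pi^s)$ form a Poisson process, with intensity $\mu(ds)\pi_s(d\Pi)$ for each $m$.

For such a triple, (1) says that $B_s$ is the block of $\Pi^s$ whose least element is $m$, and is empty if there is no such block. Summing over $m$ counts every block exactly once. So, by (P1), the pairs $(s,B_s)$ with $B_s\neq\emptyset$ form a Poisson process with intensity $\mu(ds)\,E_{\pi_s}\sum_{B\in\Pi}\delta_B$.

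Now apply the lemma and append the coordinate $p_s=d(B_s)$. The triples $(s,p_s,B_s)$ with $B_s\ne\emptyset$ form a Poisson process with intensity
$$\Delta(s)\mu(ds)\,\delta_0(dp)\sum_{m\ge1}\delta_{\{m\}}(dB)\;+\;\nu(ds,dp)\,\beta_p(dB).\tag{4}$$
This measure is σ-finite, since $\nu(A\times(\varepsilon,1])\le\mu(A)/\varepsilon$.

*Conditioning on the frequencies.* Apply (P2) to the second term of (4). It shows that $\eta$ is Poisson with intensity $\nu$. It also shows that, given $\eta$, the indicators $1\{n\in B_s\}$ for $(s,p)\in\eta$ and $n\ge1$ are independent Bernoulli$(p)$ variables.

By the first term of (4), the locations with $B_s=\{n\}$ form a Poisson process $N_n$ with intensity $\Delta\mu$. The $N_n$ are independent of each other and of the triples with $p>0$. Moreover,
$$X_n=N_n+\sum_{(s,p)\in\eta}1\{n\in B_s\}\,\delta_s .$$
So, given $\eta$, the $X_n$ are by definition i.i.d. Bernoulli processes with hazard measure $\Delta\mu+\sum_{(s,p)\in\eta}p\,\delta_s=H$. This conditional law depends on $\eta$ only through $H$, which proves (b) off $D$.

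*Conditioning on the data.* Fix $n$ and sort the triples by $J=B_s\cap[n]$. The pairs $(s,p_s)$ in the different classes form independent Poisson processes. Knowing $X_1,\dots,X_n$ is the same as knowing the locations $s$ in each class $J\neq\emptyset$.

The class $J=\emptyset$ is therefore independent of the data and of the other classes. By (4), its part with $p>0$ has intensity $(1-p)^n\nu$. A class with $|J|=k\ge1$ has intensity
$$\mu(ds)\,p^{k-1}(1-p)^{n-k}\varsigma_s(dp)\quad\text{on }\Omega\times[0,1].\tag{5}$$
Here the first term of (4) supplies the mass at $p=0$, which can occur only when $k=1$.

Write (5) as $w_k(s)\mu(ds)\,\rho_{s,k}(dp)$, where $w_k(s)\le1$ is the normalizing constant and $\rho_{s,k}=\delta_0$ if $w_k(s)=0$. By (P2), given the locations, the frequencies are independent with laws $\rho_{s,k}$. This proves (d) off $D$.

### Step 3. At a fixed atom

Fix $s\in D$, and write $q=q_s$, $\Pi=\Pi^s$ and $x_j=X_j\{s\}$. Given $\Pi$, the variables $\xi_B=Y_{\min B}\{s\}$ are i.i.d. Bernoulli$(q)$, and $x_j=\xi_{C_j}$. Thus $(x_j)$ arises by tossing one coin for each block of an exchangeable partition, so it is exchangeable. By (F), it is i.i.d. Bernoulli$(p_s)$ given $p_s$. This is (b) at $s$.

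It remains to show that $p_s$ equals the variable $Q$ of (2), for which $Q-q=\sum_B d(B)(\xi_B-q)$. Given $\Pi$, the variables $\xi_B-q$ are orthogonal with variance $v=q(1-q)$. Hence, for $i\neq j$,
$$
\begin{aligned}
E[(x_i-q)(x_j-q)]&=v\,E\sum\nolimits_{B\in\Pi}1\{i,j\in B\},\\
E[(x_i-q)(Q-q)]&=v\,E\sum\nolimits_{B\in\Pi}1\{i\in B\}\,d(B),\\
E[(Q-q)^2]&=v\,E\sum\nolimits_{B\in\Pi}d(B)^2 .
\end{aligned}
$$
Each summand vanishes on singletons and has $\beta_p$-mean $p^2$. By the lemma, all three quantities equal $a=v\int p\,\varsigma_s(dp)$.

Average over $i,j\le n$ and let $n\to\infty$. The diagonal terms contribute $O(1/n)$, so bounded convergence gives $E[(p_s-q)^2]=E[(p_s-q)(Q-q)]=a$. Therefore
$$E[(p_s-Q)^2]=a-2a+a=0 .$$
So $p_s\sim\kappa_s$, and Bayes' rule for $n$ coin tosses gives (d) at $s$.

### Step 4. Conclusion

We have
$$EH(A)=\int_A\big(\varsigma_s\{0\}+\varsigma_s(0,1]\big)\mu(ds)+\sum_{s\in A\cap D}q_s=H_0(A).$$
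Partition $\Omega$ into countably many Borel sets $\Omega_i$ with $H_0(\Omega_i)<\infty$. Then $H$ is a.s. finite on each $\Omega_i$, and its atoms have mass at most $1$, so it is a hazard measure. Its values on disjoint sets are independent by (P1) and Step 1. This completes (a).

By (b), given $H$ the variables $X_j(A)$ are i.i.d. and nonnegative, with mean $H(A)\in[0,\infty]$. The strong law gives the limit in (c). The same argument applies to any $H'$ satisfying (b).

If $H'$ satisfies the limit in (c), then $H'(A)=H(A)$ a.s. for each $A$. Apply this to the sets $A\cap\Omega_i$, with $A$ in a countable algebra generating the Borel sets. It follows that $H'=H$ a.s. ∎

## 5. Complements

These are not needed for the proof. In this section the scheme is homogeneous, so $\pi_s=\pi$ and $\varsigma_s=\varsigma$ for all $s$. The remaining theorems in the introduction of [R] come from sorting the points of Step 2 in different ways.

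**Size-biased representation and truncation** [R, Theorems 1.4 and 1.5]. Sort the points of $\eta$ by $m=\min B_s$. Since $\beta_p(\min B=m)=p(1-p)^{m-1}$, formula (4) gives independent Poisson processes with intensities $\mu(ds)(1-p)^{m-1}\varsigma(dp)$ on $\Omega\times(0,1]$.

The classes with $m\ge k$ together have intensity $(1-p)^{k-1}\nu$. Their expected total mass is therefore
$$\mu(\Omega)\int_{(0,1]}(1-p)^{k-1}\varsigma(dp).$$
By Markov's inequality, this bounds the probability that a fresh draw from $\mathrm{BeP}(H)$ contains any of their atoms.

**Stick-breaking representation** [R, Theorem 1.3]. List the blocks of a partition in order of their least elements. Let $P_t$ be the frequency of the $t$-th block, or $0$ if there is no such block. Sort the points of $\eta$ by the rank $t$ of $B_s$ in $\Pi^s$. Summing over $m$ as in Step 2 gives independent Poisson processes with intensities $\mu(ds)\Pr(P_t\in dp)$ on $\Omega\times(0,1]$.

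Add to class $t$ independent Poisson points with $p=0$ and intensity $\Pr(P_t=0)\,\mu$. This does not change $H$. On a set $A$ with $0<\mu(A)<\infty$, class $t$ now consists of a Poisson$(\mu(A))$ number of i.i.d. points. Each has location distributed as $\mu(\cdot\cap A)/\mu(A)$ and an independent mass distributed as $P_t$.

**The buffet distribution** [R, Theorem 1.6]. Suppose $D=\emptyset$ and $\gamma=\mu(\Omega)<\infty$. Put $f(n,k)=\int p^{k-1}(1-p)^{n-k}\varsigma(dp)$. For nonempty $J\subseteq[n]$, let $M_J$ count the points with $B_s\cap[n]=J$. By (5), the $M_J$ are independent Poisson variables with means $\gamma f(n,|J|)$. Summing $p^{|J|-1}(1-p)^{n-|J|}$ over the sets $J$ with $\min J=j$ gives $(1-p)^{j-1}$. Hence
$$\Pr(M_J=m_J\text{ for all }J)=\exp\Big(-\gamma\sum_{j=1}^n f(j,1)\Big)\prod_J\frac{(\gamma f(n,|J|))^{m_J}}{m_J!}.$$

**The definition as a limit.** The introduction of [R] describes the scheme as the limit of schemes whose purely atomic hazard measures $H_0^k$ converge setwise to $H_0$. Such limits are covered by the definition in Section 1.

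Indeed, one countable set carries all the $H_0^k$, and hence also $H_0$. If $H_0(A)<\infty$, Scheffé's lemma gives
$$\varepsilon_k=\sum_{s\in A}\big|H_0^k\{s\}-H_0\{s\}\big|\to0 .$$
Build all the schemes from the same partitions, and generate their coins $Y_m\{s\}$ from the same uniform variables. By (1), the first $n$ terms of the schemes for $H_0^k$ and $H_0$ then differ on $A$ with probability at most $n\varepsilon_k$. So the limit is the scheme (1) for $H_0$, and the theorem holds under either definition.
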